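\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\dot{\mathcal V}}
\newcommand{\D}{D_{\mathbf a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}
\title[Exponential decay for arbitrary potentials]{Two-sided exponential decay estimates for Schr\"odinger operators with arbitrary non-negative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper and lower exponential bounds, governed by one Agmon distance, for the fundamental solution of $-\dv A\nabla+V$. Here $A$ is any real elliptic matrix, the underlying set is any open $\Omega\subseteq\R^n$, $n\ge3$, and $V$ is any non-negative locally integrable function. The constants depend only on dimension and ellipticity. The distance comes from a maximal function of local ground state energies. The upper bound holds as well for $-(\nabla-i\mathbf a)^TA(\nabla-i\mathbf a)+V$ with any $\mathbf a\in L^2_{loc}$ and no condition on the magnetic field; in that generality no distance gives a two-sided bound. The two-sided estimates of Shen and of Mayboroda and Poggi required reverse H\"older, or Kato and doubling, conditions on $V$.
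\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-negative potential damps the solutions of a Schr\"odinger equation, and the fundamental solution records how strongly. To know the true rate of decay is to have a distance, computed from the potential, which controls this kernel from both sides. So far such a distance has been available for potentials which satisfy a doubling condition and do not concentrate on small sets.

In this paper we remove all such restrictions. Let $n\ge3$, let $\Omega\subseteq\R^n$ be open, let $A$ be a real elliptic matrix, and let $0\le V\in L^1_{loc}(\Omega)$. We show that the fundamental solution of $-\dv A\nabla+V$, with Dirichlet conditions if $\Omega\ne\R^n$, satisfies
\begin{equation}\label{main}
\frac{c\,e^{-\ep_1d(x,y)}}{|x-y|^{n-2}}\le\Gamma(x,y)\le\frac{C\,e^{-\ep_2d(x,y)}}{|x-y|^{n-2}}\qquad\text{for all }x\ne y .
\end{equation}
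The distance $d$ does not depend on $A$, and the four constants depend neither on $V$ nor on $\Omega$.

We now define the objects involved. Let $A$ be a measurable matrix, possibly complex and non-symmetric, with
\[
\re A\xi\cdot\bar\xi\ge\lambda|\xi|^2,\qquad\|A\|_\infty\le\Lambda,\qquad 0<\lambda\le1\le\Lambda .
\]
Let $\mathbf a\in L^2_{loc}(\Omega;\R^n)$ and $0\le V\in L^1_{loc}(\Omega)$. Put
\[
\D=\nabla-i\mathbf a,\qquad L=-\D^TA\D+V,\qquad e(u)=|\D u|^2+V|u|^2 .
\]
Let $\V$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|u\|_{\V}^2=\int e(u)$. Both $u$ and $e(u)$ are extended by zero outside $\Omega$. For $x\in\R^n$ and $r>0$ set
\begin{equation}\label{kappa}
\kappa(x,r)=\inf_{u\in\V}\ \fint_{B(x,r)}\big[r^2e(u)+(1-|u|)^2\big]\in[0,1],
\end{equation}
and define the maximal function and the distance
\begin{equation}\label{md}
m(x)=\sup_{r>0}\frac{\kappa(x,r)}r,\qquad d(x,y)=\inf_\gamma\int_\gamma m\,ds\in[0,\infty].
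\end{equation}
The infimum is over rectifiable curves in $\R^n$ joining $x$ and $y$.

The number $\kappa(x,r)$ is gauge invariant. Up to constants it is $r^2$ times the Neumann ground state energy of $B(x,r)$, truncated at $1$. For $\mathbf a=0$ and $V=0$ it is comparable to the capacity density of $\R^n\setminus\Omega$ in the closed ball. For $\mathbf a=0$, $\Omega=\R^n$ and constant $V$ one finds $m=\sqrt V/2$.

Our results, all under the assumptions just listed, are as follows. First, the uncertainty principle
\begin{equation}\label{UP}
\int m^2|u|^2\le C_n\int\big(|\D u|^2+V|u|^2\big),\qquad u\in\V,
\end{equation}
holds with a dimensional constant (Theorem \ref{thm:UP}). It implies that $L^{-1}f$ decays like $e^{-\ep d(\cdot,\supp f)}$ in the $L^2$ sense, even for complex $A$ (Theorem \ref{thm:L2}). Next, if $A$ is real, then for every magnetic potential
\begin{equation}\label{upper}
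|\Gamma(x,y)|\le\frac{Ce^{-\ep_2d(x,y)}}{|x-y|^{n-2}}\qquad\text{for all }x\neq y
\end{equation}
(Theorem \ref{thm:upper}). Finally, if $A$ is real and $\mathbf a=0$, the lower bound in \eqref{main} holds (Theorem \ref{thm:lower}).

Since $d$ does not involve $A$, \eqref{main} has the following consequence. Write $N_A(x,y)=|x-y|^{n-2}\Gamma(x,y)$. There is $\theta=\theta(n,\lambda,\Lambda)>0$ such that, for every $\Omega$ and $V$,
\[
c\,N_I^{1/\theta}\le N_A\le C\,N_I^{\theta}.
\]
This is a version, for arbitrary domains and potentials, of the comparison theorem of Littman, Stampacchia and Weinberger \cite{LSW}. One cannot take $\ep_1=\ep_2$ in \eqref{main}, as one sees by taking $V=1$ and $A$ a multiple of the identity. Nor can the lower bound be extended to magnetic operators, with this or any other distance (Example \ref{ex:landau}).

Let us place these statements in the literature. Upper bounds in terms of a distance are due to Agmon \cite{Ag}. Building on the Fefferman--Phong inequality \cite{F}, Shen used the function $m_S$ given by
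\[
\frac1{m_S(x,w)}=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}w\le1\Big\}.
\]
In \cite{S99} he proved two-sided bounds for $-\Delta+V$ in the distance of $m_S(\cdot,V)$, under scale-invariant Kato and doubling conditions. Mayboroda and Poggi \cite{MP} proved them for $-\dv A\nabla+V$ with $V$ in the reverse H\"older class $RH_{n/2}$. They also obtained a pointwise upper bound for $-\D^2+V$ when $\mathbf B=\operatorname{curl}\mathbf a$ satisfies
\begin{equation}\label{MPhyp}
V+|\mathbf B|\in RH_{n/2},\qquad V\le Cm_S(\cdot,V+|\mathbf B|)^2,\qquad|\nabla\mathbf B|\le Cm_S(\cdot,V+|\mathbf B|)^3 .
\end{equation}
Davey and Isralowitz \cite{DI} treated systems with reverse H\"older potentials. Poggi \cite{P} proved upper bounds for general $V$ in the distance given by the landscape function. He also replaced the condition on $\nabla\mathbf B$ by conditions on the direction of $\mathbf B$. In Section \ref{sec:compare} we check that our upper bounds contain those of \cite{MP}, and that neither $m_S$ nor the landscape function gives \eqref{main} for general $V$.

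For $\mathbf a=0$ and $V=0$, inequality \eqref{UP} is not new. It is closely tied to Maz'ya's problem on the Hardy inequality with capacitary distance, solved by Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ}. Hara \cite{H1} proved a form integrated over the scales; see also \cite{CFXYYZ,H2}. Hara's proof uses resolvents at all scales, and Lemma \ref{lem:tele} below is a variational form of that device. Quantities like \eqref{kappa} appear in the Wiener criterion of Dal Maso and Mosco \cite{DM} and in the spectral estimates of Kondratiev, Maz'ya and Shubin \cite{KMS}. We also use Maz'ya's truncation by levels \cite{Ma}, and a duality argument of the kind found in \cite{HK}. Lower bounds by chains of balls occur in \cite{S99,MP}, and chains with exceptional sets of small capacity in the work of Aikawa \cite{Ai}. We have not found \eqref{main} in the literature even for $V=0$.

Two tools of \cite{S99,MP} are missing in our setting: $m$ is not slowly varying, and there is no Harnack inequality. For the upper bound we replace the first by a Moser estimate which tolerates the weight $e^{\ep d}$. For the lower bound we propagate positivity from half of one ball to half of the next. Consecutive radii may be very different, and a combinatorial lemma controls the resulting loss.

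The paper is organized as follows. Section \ref{sec:theory} constructs $L^{-1}$ and $\Gamma$. Section \ref{sec:m} proves the uncertainty principle, and Section \ref{sec:L2} the $L^2$ decay. Sections \ref{sec:upper} and \ref{sec:lower} contain the pointwise upper and lower bounds. Section \ref{sec:compare} contains comparisons and examples.

\section{The magnetic Schr\"odinger operator and its fundamental solution}\label{sec:theory}

\subsection{Preliminaries}
Unless stated otherwise, constants depend only on $n,\lambda,\Lambda$. We take $A=I$ outside $\Omega$. For a ball $B$, the concentric ball of twice the radius is $2B$, and $\kappa(B)$ has the obvious meaning. Let $Y^{1,2}$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla\cdot\|_2$, and let $2^*=2n/(n-2)$. For $u\in\V$ the diamagnetic inequality \cite{LS} gives
\[
|u|\in Y^{1,2},\qquad \re(\bar u\D u)=|u|\nabla|u|,\qquad|\nabla|u||\le|\D u| .
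\]
Thus $\V\subset L^{2^*}$. By the Lax--Milgram theorem, for $f\in L^{2n/(n+2)}$ there is a unique $u=L^{-1}f\in\V$ with
\begin{equation}\label{weak}
\mathfrak l(u,v):=\int A\D u\cdot\overline{\D v}+Vu\bar v=\int f\bar v,\qquad v\in\V .
\end{equation}
The adjoint $L^*$ has the same form, with $A^*$ in place of $A$, and hence the same $m$.

Bounded $W^{1,2}$ functions with compact support in $\Omega$ belong to $\V$, by mollification. An a.e.\ limit of a bounded sequence in $\V$ belongs to $\V$, by weak compactness. Approximation therefore gives the following rules, which justify our test functions. If $u\in\V$ and $\zeta\mapsto h(|\zeta|)\zeta$ is Lipschitz, then $h(|u|)u\in\V$. If $u\in\V\cap L^\infty$ and $\psi\in Y^{1,2}\cap L^\infty$, then $\psi u\in\V$ and $\D(\psi u)=\psi\D u+u\nabla\psi$. If $\mathbf a=0$ and $u\in\V$ is real, then $u_\pm\in\V$.

\subsection{Kato's inequality and the fundamental solution}
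Here $A$ is real. Let $L_0=-\dv A\nabla$ on all of $\R^n$. Its fundamental solution satisfies $c|x-y|^{2-n}\le\Gamma_0(x,y)\le C|x-y|^{2-n}$ \cite{GW}. For a ball $B(x,s)$, let $G=G_{x,s}\in Y^{1,2}$ be the solution of
\begin{equation}\label{G}
\int A\nabla\psi\cdot\nabla G=\fint_{B(x,s)}\psi,\qquad\psi\in Y^{1,2}.
\end{equation}
It is continuous and comparable to $(s+|z-x|)^{2-n}$.

\begin{lemma}\label{lem:kato}
Let $f$ be bounded with compact support and $u=L^{-1}f$. Then
\begin{equation}\label{kato}
\int A\nabla|u|\cdot\nabla\psi\le\int|f|\psi,\qquad0\le\psi\in Y^{1,2},
\end{equation}
and $|u|\le L_0^{-1}|f|$. In particular $u$ is bounded.
\end{lemma}

\begin{proof}
Where $u\ne0$, write $\bar u\D u/|u|=\nabla|u|+ib$ with $b$ real. As $A$ is real,
\[
\re A\D u\cdot\overline{\D u}=A\nabla|u|\cdot\nabla|u|+Ab\cdot b .
\]
Let $h=(|u|^2+\delta^2)^{1/2}$ and $0\le\psi\in C_c^\infty(\R^n)$. Take $v=\psi u/h$ in \eqref{weak}. The real part gives
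\[
\int A\nabla h\cdot\nabla\psi+\int\frac\psi h\big[\re A\D u\cdot\overline{\D u}-A\nabla h\cdot\nabla h+V|u|^2\big]\le\int|f|\psi .
\]
The bracket is non-negative, because $\nabla h=(|u|/h)\nabla|u|$. Letting $\delta\to0$ and using density we get \eqref{kato}. The choice $\psi=(|u|-L_0^{-1}|f|)_+$ gives the second assertion.
\end{proof}

An operator dominated by an integral operator is an integral operator, by the Radon--Nikodym theorem. So $L^{-1}$ has a kernel $\Gamma$ with $|\Gamma|\le\Gamma_0$ a.e. This is our fundamental solution. If $\mathbf a=0$ and $f\ge0$, then $L^{-1}f\ge0$ (test with the negative part), so $\Gamma\ge0$. The kernel may be discontinuous, and for $x\ne y$ we fix its absolute value by
\begin{equation}\label{rep}
|\Gamma(x,y)|=\limsup_{s\to0}\fint_{B(x,s)}\fint_{B(y,s)}|\Gamma| .
\end{equation}
This changes it only on a null set, and at no point of continuity.

\section{The maximal function and the uncertainty principle}\label{sec:m}

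\begin{lemma}\label{lem:kappa}
The function $m$ is lower semicontinuous, and
\begin{align}
\kappa(x',r')&\le(r/r')^n\kappa(x,r)&&\text{if }B(x',r')\subset B(x,r),\label{mono}\\
\kappa(x,r)\int_{B(x,r)}|u|^2&\le Cr^2\int_{B(x,r)}e(u)&&\text{for }u\in\V .\label{poinc}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{mono} follows by restricting a competitor in \eqref{kappa}. It gives $\liminf_{z\to x}m(z)\ge\kappa(x,r)/r$ for every $r$, which is the semicontinuity.

For \eqref{poinc} let $B=B(x,r)$ and $b=\fint_B|u|$, which we may assume positive. The Poincar\'e inequality gives $\fint_B(|u|-b)^2\le Cr^2\fint_Be(u)$. Using $u/b$ in \eqref{kappa}, we get $\kappa(B)b^2\le Cr^2\fint_Be(u)$. Add these two bounds and recall that $\kappa\le1$.
\end{proof}

\begin{lemma}\label{lem:tele}
Let $0\le\nu\in L^1(\R^n)$. There are $\phi_t\in W^{1,2}(\R^n)$, $t\in2^{\mathbb Z}$, with $0\le\phi_t\le1$, such that the functions
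\[
k(z,t)=\fint_{B(z,t)}\big[t^2|\nabla\phi_t|^2+t^2\nu(1-\phi_t)^2+\phi_t^2\big]
\]
satisfy $\sum_{t\in2^{\mathbb Z}}t^{-2}\int k(z,t)^2dz\le C\int\nu$.
\end{lemma}

\begin{proof}
Let $\phi_t$ minimize
\[
F_t(\phi)=\int|\nabla\phi|^2+t^{-2}\phi^2+\nu(1-\phi)^2
\]
over real $\phi\in W^{1,2}(\R^n)$. By truncation $0\le\phi_t\le1$. We have $0\le\min F_t\le F_t(0)=\int\nu$ and
\[
\min F_{2t}\le F_{2t}(\phi_t)=\min F_t-\tfrac34t^{-2}\int\phi_t^2 .
\]
Summing over $t$ gives $\sum_tt^{-2}\int\phi_t^2\le\frac43\int\nu$.

Write $\phi=\phi_t$, and let $\eta$ be a smooth cutoff equal to $1$ on $B(z,t)$ and supported in $B(z,2t)$. Test the Euler--Lagrange equation with $\eta(1-\phi)$:
\[
\int\eta\big[|\nabla\phi|^2+\nu(1-\phi)^2\big]=-\int(\phi-\tfrac12\phi^2)\Delta\eta+t^{-2}\int\eta\phi(1-\phi)\le Ct^{-2}\int_{B(z,2t)}\phi .
\]
Thus $k(z,t)\le C\fint_{B(z,2t)}\phi_t$, and so $\int k(z,t)^2dz\le C\int\phi_t^2$.
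\end{proof}

We need the uncertainty principle in a local form with no lower order term. Let
\[
m_\rho(z)=\sup_{0<r\le\rho}\kappa(z,r)/r .
\]

\begin{theorem}\label{thm:UP}
There is $C=C(n)$ such that for every ball $B$ of radius $\rho$ and every $u\in\V$,
\begin{equation}\label{localUP}
\int_Bm_\rho^2|u|^2\le C\int_{2B}e(u).
\end{equation}
Consequently \eqref{UP} holds.
\end{theorem}

\begin{proof}
By Fatou's lemma we may take $u\in C_c^\infty(\Omega)$. Put $f=|u|$ and $\chi(s)=\min\{1,(4s-1)_+\}$. For $j\in\mathbb Z$ let
\[
u_j=\chi(2^{-j}f)\,u/f,\qquad\nu_j=e(u_j)\one_{2B}.
\]
Then $|u_j|\le1$, with equality where $f\ge2^{j-1}$, and $e(u_j)\le Cf^{-2}e(u)\one_{\{f>2^{j-2}\}}$. Therefore
\begin{equation}\label{levels}
\sum_j4^j\int\nu_j\le C\int_{2B}e(u).
\end{equation}
Let $\phi_{j,t}$ and $k_j$ be given by Lemma \ref{lem:tele} for $\nu_j$.

Take $z\in B$ with $2^j\le f(z)<2^{j+1}$. Given $r\le\rho$, choose $t\in2^{\mathbb Z}$ with $r\le t<2r$. The function $w=u_j(1-\phi_{j,t})$ lies in $\V$, and on $B(z,r)\subset2B$ it satisfies
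\[
e(w)\le2\nu_j(1-\phi_{j,t})^2+2|\nabla\phi_{j,t}|^2,\qquad0\le1-|w|\le\phi_{j,t}+\one_{\{f<2^{j-1}\}} .
\]
Moreover $\one_{\{f<2^{j-1}\}}\le2^{1-j}|f-f(z)|$, and
\[
\fint_{B(z,r)}|f-f(z)|\le Cr\mathcal M(\one_{2B}\nabla f)(z),
\]
where $\mathcal M$ is the Hardy--Littlewood operator. Using $w$ in \eqref{kappa}, we find
\[
\frac{\kappa(z,r)}r\le C\,\frac{k_j(z,t)}t+C2^{-j}\mathcal M(\one_{2B}\nabla f)(z).
\]
Hence, for all $z\in B$,
\[
m_\rho(z)^2f(z)^2\le C\sum_j4^j\sum_tt^{-2}k_j(z,t)^2+C\mathcal M(\one_{2B}\nabla f)(z)^2 .
\]
Integrate, and apply Lemma \ref{lem:tele}, \eqref{levels} and the maximal theorem. This proves \eqref{localUP}. Letting $\rho\to\infty$ gives \eqref{UP}.
\end{proof}

\section{$L^2$ exponential decay}\label{sec:L2}

In this section $A$ may be complex. Fix $y\in\R^n$ and $R>0$, and put
\[
\mu(z)=m(z)+\frac1{R+|z-y|}.
\]
Call $g$ \emph{admissible} if it is real, bounded and Lipschitz, with $|\nabla g|\le\mu$ a.e. By \eqref{UP} and the classical Hardy inequality for $|u|$,
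\begin{equation}\label{muUP}
\|\mu u\|_2\le C\|u\|_{\V}.
\end{equation}
In particular, multiplication by $e^{tg}$ is bounded on $\V$ when $g$ is admissible and $t\in\R$. Let $d_\mu\ge d$ be the distance defined by $\mu$.

\begin{lemma}\label{lem:g}
For each non-empty compact $K\subset\R^n$ there are admissible $g_k$, vanishing on $K$, with $g_k\uparrow d_\mu(\cdot,K)$ everywhere.
\end{lemma}

\begin{proof}
Choose bounded continuous functions $0\le m^k\uparrow m$, which is possible by semicontinuity. Put $\mu_k=m^k+(R+|\cdot-y|)^{-1}$ and $g_k=\min\{k,d_{\mu_k}(\cdot,K)\}$. These functions are admissible, increase with $k$, and are at most $d_\mu(\cdot,K)$.

Suppose $g_k(x)\to\ell<\infty$. For large $k$ take curves $\gamma_k$ from $K$ to $x$ with $\int_{\gamma_k}\mu_k\,ds\le\ell+1/k$. Because of the term $(R+|\cdot-y|)^{-1}$, they stay in a bounded set and have bounded lengths. Parametrized at constant speed on $[0,1]$, they have a subsequence converging uniformly to a curve $\gamma$ from $K$ to $x$. Lower semicontinuity of length gives $\int_\gamma\mu_i\,ds\le\ell$ for each $i$. Hence $\int_\gamma\mu\,ds\le\ell$.
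\end{proof}

Since $d_\mu\downarrow d$ as $R\to\infty$, the lemma also shows that $d(\cdot,K)$ is measurable.

\begin{theorem}\label{thm:L2}
There is $\ep_0>0$ with the following property. Let $0<\ep\le\ep_0$ and let $f\in L^2$ have compact support. For admissible $g$, the function $v=e^{\ep g}L^{-1}f$ satisfies
\begin{equation}\label{agmon}
\|v\|_{2^*}\le C\|e^{\ep g}f\|_{2n/(n+2)}.
\end{equation}
Moreover,
\begin{equation}\label{L2}
\int m^2|L^{-1}f|^2e^{2\ep d(\cdot,\supp f)}\le C\int\frac{|f|^2}{m^2}.
\end{equation}
\end{theorem}

\begin{proof}
Test \eqref{weak} with $e^{\ep g}v$. By \eqref{muUP},
\begin{align*}
\re\int fe^{\ep g}\bar v&=\re\int A(\D v-\ep v\nabla g)\cdot\overline{(\D v+\ep v\nabla g)}+V|v|^2\\
&\ge\big(\lambda-C(\ep+\ep^2)\big)\|v\|_{\V}^2 .
\end{align*}
For small $\ep$ this gives $\|v\|_{\V}^2\le C\int|f|e^{\ep g}|v|$, and \eqref{agmon} follows from the Sobolev inequality. If $g=0$ on $\supp f$, then \eqref{UP} and the Cauchy--Schwarz inequality give $\|mv\|_2\le C\|f/m\|_2$. Apply this to the functions $g_k$ of Lemma \ref{lem:g} with $K=\supp f$, and let $k\to\infty$.
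\end{proof}

Resolvent estimates follow on replacing $V$ by $V+t^{-2}$. The maximal function of this potential is at least $\max\{m,1/(2t)\}$.

\section{Upper bound for the fundamental solution}\label{sec:upper}

From now on $A$ is real. In the first three lemmas $G=G_{x,s}$ is the function in \eqref{G}, and $\rho(z)=s+|z-x|$.

\begin{lemma}\label{lem:G}
There is $\alpha\in(0,1)$ such that if $B=B(z,t)$, $t\le\rho(z)/8$, and $h\in W^{1,2}(2B)$ is real and bounded, then
\[
\int_Bh^2|\nabla G|^2\le C\omega^2\int_{2B}\big(|\nabla h|^2+t^{-2}h^2\big),\qquad\omega=\Big(\frac t{\rho(z)}\Big)^\alpha\rho(z)^{2-n}.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(z)$. If $B(z,\rho/2)$ meets $B(x,s)$, then $\rho<4s$. So in every case $0\le G\le C\rho^{2-n}$ and $0\le L_0^*G\le C\rho^{-n}$ on $B(z,\rho/2)$. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} gives $|G-G(z)|\le C\omega$ on $2B$.

Let $\eta$ be a cutoff equal to $1$ on $B$ and supported in $2B$. Take $\psi=(G-G(z))h^2\eta^2$ in \eqref{G}:
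\[
\lambda\int h^2\eta^2|\nabla G|^2\le C\omega\int|h\eta|\,|\nabla(h\eta)|\,|\nabla G|+C\omega\rho^{-n}\int_{2B}h^2 .
\]
Since $\rho^{-n}\le\omega t^{-2}$, the Cauchy inequality finishes the proof.
\end{proof}

The next lemma is the uncertainty principle with the weight $G$. The cross term $m|\nabla G|$ has to be bounded by the energy alone, since a lower order term would diverge logarithmically as $s\to0$.

\begin{lemma}\label{lem:weighted}
Let $0<s\le R$ and $\sigma=m+1/R$. If $v\in\V\cap L^\infty$ vanishes outside $B(x,R)$, then
\[
\int\big(\sigma^2G+\sigma|\nabla G|\big)|v|^2\le C\int e(v)G .
\]
\end{lemma}

\begin{proof}
For $k\ge0$ let $r_k=2^ks$, $B_k=B(x,r_k)$ and $S_k=\{r_k\le\rho<r_{k+1}\}\subset B_{k+1}$. Put
\[
a_k^2=\fint_{B_k}|v|^2,\qquad E_k=r_k^2\fint_{B_k}e(v).
\]
Then $\sum_kE_k\le C\int e(v)G$. Let $\kappa_j=\kappa(x,r_j)$ if $r_j<2R$, and $\kappa_j=1$ otherwise. We have
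\begin{equation}\label{ak}
|a_k-a_{k+1}|\le CE_{k+1}^{1/2},\qquad\kappa_ja_j^2\le CE_j .
\end{equation}
The first bound is the Poincar\'e inequality. The second is \eqref{poinc} if $r_j<2R$. Otherwise it holds because $v$ vanishes on at least half of $B_j$.

Fix $k$ such that $S_k$ meets $B(x,R)$; then $r_k<2R$. For $z\in S_k$ and $r>r_k/16$, the ball $B(z,r)$ lies in some $B_j$ with $j>k$ and $r_j\le Cr$. Also $2R\le r_j<4R$ for some $j>k$. So \eqref{mono} yields
\begin{equation}\label{split}
\sigma\le m_{r_k/16}+Cb_k\quad\text{on }S_k,\qquad b_k=\sum_{j\ge k}\frac{\kappa_j}{r_j}\le\frac2{r_k}.
\end{equation}

For $t=2^{-l}r_k$, $l\ge4$, cover $S_k$ by balls $B$ of radius $t$ centered in $S_k$, whose doubles have bounded overlap. These doubles lie in $B_{k+2}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:G},
\begin{equation}\label{cross}
\int_B|\nabla G||v|^2\le C(t/r_k)^\alpha r_k^{2-n}\,t\int_{2B}\big(e(v)+t^{-2}|v|^2\big).
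\end{equation}
For $z\in B$ we have $\kappa(z,t)\le2^n\kappa(2B)$. Multiply \eqref{cross} by $\kappa(2B)/t$, use \eqref{poinc} on $2B$, and sum over the balls:
\[
\int_{S_k}\frac{\kappa(z,t)}t|\nabla G||v|^2dz\le C(t/r_k)^\alpha E_{k+2}.
\]
By \eqref{mono}, $m_{r_k/16}(z)\le C\sum_t\kappa(z,t)/t$, the sum being over these values of $t$. Summing in $t$, and using \eqref{localUP} on $B_{k+1}$ for the first term below, we get
\[
\int_{S_k}\big(m_{r_k/16}^2G+m_{r_k/16}|\nabla G|\big)|v|^2\le CE_{k+2}.
\]
Next, \eqref{cross} with $t=r_k/16$ and the bound $b_kr_k\le2$ give
\[
\int_{S_k}\big(b_k^2G+b_k|\nabla G|\big)|v|^2\le CE_{k+2}+Cb_kr_ka_{k+2}^2 .
\]
Finally, \eqref{ak} implies $\kappa_ja_{k+2}^2\le C(j-k+3)\sum_{i=k}^{j+2}E_i$ for $j\ge k$. Therefore
\[
\sum_kb_kr_ka_{k+2}^2\le C\sum_k\sum_{j\ge k}2^{k-j}(j-k+3)\sum_{i=k}^{j+2}E_i\le C\sum_iE_i .
\]
In view of \eqref{split}, summing over $k$ proves the lemma.
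\end{proof}

\begin{lemma}[Weighted Moser estimate]\label{lem:moser}
There is $\ep_0'>0$ with the following property. Let $u=L^{-1}f$, where $f$ is bounded, has compact support and vanishes on $B(x,R)$. Let $g$ be real, bounded and Lipschitz, with $|\nabla g|\le m+1/R$ a.e. Then for $0<\ep\le\ep_0'$ and $0<s\le R/2$,
\[
\fint_{B(x,s)}|u|^2e^{2\ep g}\le C\fint_{B(x,R)}|u|^2e^{2\ep g}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a cutoff equal to $1$ on $B(x,R/2)$ and supported in $B(x,R)$. Put $F=\eta e^{\ep g}$, $h=|u|$ and $v=Fu$. Test \eqref{weak} with $uF^2G$ and take real parts:
\[
\int\big(\re A\D u\cdot\overline{\D u}+Vh^2\big)F^2G+\frac12\int A\nabla(h^2)\cdot\nabla(F^2G)=0 .
\]
We use the identity
\[
\tfrac12A\nabla(h^2)\cdot\nabla(F^2G)=\tfrac12A\nabla(|v|^2)\cdot\nabla G-h^2FA\nabla F\cdot\nabla G+2GhFA\nabla h\cdot\nabla F .
\]
By \eqref{G}, the first term on the right integrates to $\frac12\fint_{B(x,s)}|v|^2$. Apply the Cauchy inequality to the last term, and note that $e(v)\le2F^2e(u)+2h^2|\nabla F|^2$. With $X=\int e(v)G<\infty$ we obtain
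\[
\fint_{B(x,s)}|v|^2+X\le C\int h^2\big(|\nabla F|^2G+F|\nabla F||\nabla G|\big).
\]

Now $|\nabla F|\le\ep\sigma F+e^{\ep g}|\nabla\eta|$, with $\sigma=m+1/R$. By Lemma \ref{lem:weighted}, the terms containing $\sigma$ contribute at most $C\ep X$. The other terms are supported in $S=\{R/2\le|z-x|\le R\}$. Writing $Z=\fint_{B(x,R)}h^2e^{2\ep g}$, we bound them by
\[
CZ+CR^{n/2-1}Z^{1/2}\|v\nabla G\|_{L^2(S)}.
\]
Apply Lemma \ref{lem:G} on boundedly many balls of radius $R/16$ covering $S$. Then use the Poincar\'e inequality for $|v|\in W_0^{1,2}(B(x,R))$ and the bound $G\ge cR^{2-n}$ on $B(x,R)$. This gives
\[
\|v\nabla G\|_{L^2(S)}^2\le CR^{4-2n}\int|\nabla|v||^2\le CR^{2-n}X .
\]
Thus $\fint_{B(x,s)}|v|^2+X\le C\ep X+CZ+C(ZX)^{1/2}$. For small $\ep$ the terms with $X$ can be absorbed.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\Omega\subseteq\R^n$ be open, $n\geq 3$, let $A$ be real and elliptic, $\mathbf a\in L^2_{loc}(\Omega;\R^n)$ and $0\le V\in L^1_{loc}(\Omega)$. Then \eqref{upper} holds, with $C$ and $\ep_2>0$ depending only on $n,\lambda,\Lambda$.
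\end{theorem}

\begin{proof}
Fix $x\ne y$, $R=|x-y|/8$ and $\ep=\min\{\ep_0,\ep_0'\}$. Let $g$ be admissible for this $y$ and $R$, and put $T=e^{\ep g}L^{-1}e^{-\ep g}$.

Let $f$ be bounded and supported in $B(y,2R)$. Apply Lemma \ref{lem:moser} with every center in $B(x,R)$ and let $s\to0$. Together with H\"older's inequality and \eqref{agmon}, this gives
\[
\|Tf\|_{L^\infty(B(x,R))}\le CR^{-n/2}\|Tf\|_{L^2(B(x,2R))}\le CR^{1-n/2}\|Tf\|_{2^*}\le CR^{2-n/2}\|f\|_2 .
\]
By duality, $\|T^*h\|_{L^2(B(y,2R))}\le CR^{2-n/2}\|h\|_1$ for bounded $h$ supported in $B(x,R)$. Since $T^*=e^{-\ep g}(L^*)^{-1}e^{\ep g}$, Lemma \ref{lem:moser} for $L^*$ and $-g$ yields
\[
\|T^*h\|_{L^\infty(B(y,R))}\le CR^{2-n}\|h\|_1 .
\]
Hence
\[
|\Gamma(z,w)|\le CR^{2-n}e^{-\ep(g(z)-g(w))}\quad\text{for a.e. }(z,w)\in B(x,R)\times B(y,R).
\]
As $g$ is continuous, \eqref{rep} gives the same bound at $(x,y)$. Take $g=g_k$ from Lemma \ref{lem:g} with $K=\{y\}$, and let $k\to\infty$.
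\end{proof}

\section{Lower bound for the fundamental solution}\label{sec:lower}

In this section $\mathbf a=0$ and all functions are real.

\subsection{Propagation of positivity}
Let $f\ge0$ be bounded with compact support, and let $w=L^{-1}f\ge0$. By \eqref{kato}, there is a non-negative Radon measure $\nu$ on $\R^n$ with
\begin{equation}\label{nu}
\int\psi\,d\nu=\int f\psi-\int A\nabla w\cdot\nabla\psi,\qquad\psi\in C_c^\infty(\R^n).
\end{equation}
It measures what is absorbed by the potential and by the boundary. By mollification, \eqref{nu} extends to continuous $\psi\in W^{1,2}$ with compact support. Using $(\psi-\delta)_+$, $\delta\to0$, it extends further to $\psi=G_{x,s}$. If $\psi$ is Lipschitz with compact support in $\Omega$, then \eqref{weak} gives $\int\psi\,d\nu=\int Vw\psi$.

\begin{lemma}\label{lem:nu}
Let $B$ be a ball of radius $r$. If $w\le M$ and $f\le Mr^{-2}$ on $2B$, then $\nu(B)\le CMr^{n-2}\kappa(2B)$.
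\end{lemma}

\begin{proof}
Let $\phi$ be Lipschitz with compact support in $\Omega$ and $0\le\phi\le1$. Put
\[
J=\int_{2B}|\nabla\phi|^2+V\phi^2+r^{-2}(1-\phi)^2 .
\]
Taking $\phi=\min\{|u|,1\}$ with $u\in C_c^\infty(\Omega)$ shows that $\inf_\phi J\le Cr^{n-2}\kappa(2B)$. So it suffices to prove $\nu(B)\le CMJ$.

Let $\eta$ be a cutoff equal to $1$ on $B$ and supported in $2B$. Let $\psi=\eta\min\{1,2(1-\phi)\}$, so that $\int(|\nabla\psi|^2+r^{-2}\psi^2)\le CJ$. The function $\eta^2-\psi^2$ is supported in $\{\phi\ge1/2\}\subset\Omega$ and is at most $4\phi^2\one_{2B}$. Hence
\[
\int(\eta^2-\psi^2)\,d\nu=\int Vw(\eta^2-\psi^2)\le4MJ .
\]
Testing \eqref{kato} with $w\psi^2$ gives the Caccioppoli inequality $\int\psi^2|\nabla w|^2\le CM^2J$. Then by \eqref{nu},
\[
\int\psi^2d\nu\le\int f\psi^2+2\Lambda\|\psi\nabla w\|_2\|\nabla\psi\|_2\le CMJ .
\]
Adding the two estimates proves the lemma.
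\end{proof}

Define the Wiener integral
\[
\Psi(p,r)=\int_0^\infty\kappa(p,\tau)\min\{1,r/\tau\}\,\frac{d\tau}\tau ,
\]
which is non-decreasing in $r$.

\begin{lemma}\label{lem:step}
There are $\delta,c>0$ with the following property. Suppose $\Psi(p,r)\le\delta$ and $0<s,t\le r$. Let $B_1\subset B(p,2s)$ and $B_2\subset B(p,2t)$ be balls of radii $s$ and $t$. Put $q=(s/(s+t))^{n-2}$.

\textup{(a)} If $E\subset B_1$ and $|E|\ge|B_1|/2$, then $L^{-1}(s^{-2}\one_E)\ge cq$ on at least half of $B_2$.

\textup{(b)} Let $u=L^{-1}f_0$, with $f_0\ge0$ bounded and compactly supported. If $u\ge T$ on at least half of $B_1$, then $u\ge cqT$ on at least half of $B_2$.
\end{lemma}

\begin{proof}
(a) Let $f=s^{-2}\one_E$, $w=L^{-1}f$ and $P=L_0^{-1}f$. By Lemma \ref{lem:kato} and the bounds for $\Gamma_0$,
\[
0\le w(z)\le P(z)\le C_0\Big(\frac s{s+|z-p|}\Big)^{n-2},\qquad P\ge c_0q\ \text{ on }B_2 .
\]
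Let $G$ be the function \eqref{G} of the ball $B_2$, so that $G(z)\le C(t+|z-p|)^{2-n}$. By \eqref{G} and \eqref{nu},
\[
\fint_{B_2}(P-w)=\int A\nabla(P-w)\cdot\nabla G=\int G\,d\nu .
\]

Let $\rho$ run through the values $2^k\min\{s,t\}$, $k\ge0$. Cover the annulus $\{\rho\le|z-p|<2\rho\}$ by boundedly many balls of radius $\rho/8$ centered in it. Their doubles lie in $\{3\rho/4<|z-p|<3\rho\}$. There $f$ vanishes unless $\rho<3s$, so Lemma \ref{lem:nu} applies with $M=C(s/(s+\rho))^{n-2}$. For the smallest $\rho$ it applies in the same way to the central ball $B(p,\rho)$. Using \eqref{mono}, we get
\[
\int G\,d\nu\le C\sum_\rho\kappa(p,3\rho)\Big[\frac{s\rho}{(s+\rho)(t+\rho)}\Big]^{n-2}.
\]
The bracket is at most $\frac s{s+t}\min\{1,2r/\rho\}$. Since $n\ge3$, another use of \eqref{mono} gives
\[
\fint_{B_2}(P-w)\le C_1q\,\Psi(p,r).
\]
Choose $\delta=c_0/(4C_1)$. By Chebyshev's inequality, $w\ge c_0q/2$ on at least half of $B_2$.

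(b) Take $E=B_1\cap\{u\ge T\}$ and $w$ as in (a). The function $\psi=(Tw/C_0-u)_+$ belongs to $\V$ and vanishes a.e.\ on $E$. Hence
\[
\mathfrak l(\psi,\psi)=\mathfrak l(Tw/C_0-u,\psi)=-\int f_0\psi\le0 .
\]
So $u\ge Tw/C_0$, and (a) applies.
\end{proof}

\subsection{Chains of balls}

\begin{lemma}\label{lem:curve}
If a curve $\gamma$ joins $p$ to a point at distance $r>0$ from $p$, and $\int_\gamma m\,ds\le\delta_1\le1$, then $\Psi(p,r)\le C\sqrt{\delta_1}$.
\end{lemma}

\begin{proof}
By \eqref{mono}, $\kappa(p,\tau)/\tau\le2^{n+1}m(z)$ whenever $|z-p|\le\tau$. Along $\gamma$, the function $|z-p|$ is $1$-Lipschitz in arc length and takes every value in $[0,r]$. Hence
\[
\int_0^r\kappa(p,\tau)\frac{d\tau}\tau\le C\delta_1,\qquad\frac{r\,\kappa(p,\tau)}\tau\le C\delta_1\quad\text{for }\tau\ge r .
\]
As $\kappa\le1$, the second bound gives $\kappa(p,\tau)\le C(\delta_1\tau/r)^{1/2}$ for $\tau\ge r$. Integrating proves the claim.
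\end{proof}

A \emph{chain} from $y$ to $x$ is a sequence $(p_j,r_j)_{j=0}^N$ with $p_0=y$, $p_N=x$, $r_j>0$ and
\[
|p_{j+1}-p_j|\le\min\{r_j,r_{j+1}\}.
\]
In Lemma \ref{lem:step}, passing to a smaller ball costs only a constant, whereas passing to a larger one costs a power of the ratio of the radii. We must therefore control the product of all the increases.

\begin{lemma}\label{lem:chain}
Let $x\ne y$. From any chain from $y$ to $x$ one can obtain, by deleting terms and decreasing radii, a chain $(p_j,r_j)_{j=0}^N$ from $y$ to $x$ with
\[
\Pi:=\prod_{j=0}^{N-1}\max\Big\{1,\frac{r_{j+1}}{r_j}\Big\}\le2e^{4(N+1)}\frac{|x-y|}{r_0}.
\]
\end{lemma}

\begin{proof}
Take a shortest subsequence which keeps the first and last terms and is still a chain. Then
\begin{equation}\label{sep}
|p_i-p_j|>\min\{r_i,r_j\}\quad\text{if }j\ge i+2 .
\end{equation}
Let $\ell=\max_j|p_{j+1}-p_j|>0$, and replace each $r_j$ by $\min\{r_j,\ell\}$. The result is a chain satisfying \eqref{sep}. Put
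\[
S(\tau)=\sum_{j:\,r_j<\tau}r_j,\qquad U(\tau)=\#\{j:r_j<\tau\le r_{j+1}\}.
\]
Then
\[
\int_0^\infty S(\tau)\frac{d\tau}{\tau^2}=N+1,\qquad\log\Pi=\int_0^\infty U(\tau)\frac{d\tau}\tau .
\]

Each index counted by $U(\tau)$ ends a maximal block of consecutive indices with radii less than $\tau$. The block containing $0$ can be counted only if $r_0<\tau\le\ell$. Any other counted block lies between indices $i$ and $j\ge i+2$ with $r_i,r_j\ge\tau$. For such a block, \eqref{sep} gives $\tau<|p_i-p_j|\le2\sum_{i<l<j}r_l$. Therefore $U(\tau)\le\one_{(r_0,\ell]}(\tau)+2S(\tau)/\tau$, and
\[
\log\Pi\le\log(\ell/r_0)+2(N+1).
\]

It remains to bound $\ell$. Let $2|x-y|<\tau\le\ell$, and let $i$ and $j$ be the first and last indices with radius at least $\tau$. Both ends of a longest step have radius $\ell$. So either $j=i+1$ and $|p_i-p_j|=\ell$, or \eqref{sep} applies. In both cases
\[
\tau\le|p_i-p_j|\le|p_i-y|+|y-x|+|x-p_j|\le S(\tau)+\tau/2 .
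\]
Thus $S(\tau)\ge\tau/2$ for these $\tau$. Integrating against $\tau^{-2}d\tau$ gives $\log\frac\ell{2|x-y|}\le2(N+1)$, which is trivially true if $\ell\le2|x-y|$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{theorem}\label{thm:lower}
Let $\Omega\subseteq\R^n$ be open, $n\geq3$, let $A$ be real and elliptic, $\mathbf a=0$ and $0\le V\in L^1_{loc}(\Omega)$. Then \eqref{main} holds, with positive constants depending only on $n,\lambda,\Lambda$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}. For the lower bound we may assume $d=d(x,y)<\infty$. Choose $\delta_1$ so that the bound in Lemma \ref{lem:curve} is at most the $\delta$ of Lemma \ref{lem:step}.

Take a curve from $y$ to $x$ with $\int m\,ds\le d+1$. Cut it into at most $1+(d+1)/\delta_1$ arcs, each with $\int m\,ds\le\delta_1$, and discard the closed arcs. Let $p_j$ be the successive endpoints. Let $r_j$ be the larger of the distances from $p_j$ to its one or two neighbors. This is a chain, and $\Psi(p_j,r_j)\le\delta$ for all $j$ by Lemma \ref{lem:curve}. Apply Lemma \ref{lem:chain}. The new chain has $N\le C(1+d)$ and still satisfies $\Psi(p_j,r_j)\le\delta$.

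Let $s\le\min\{r_0,r_N\}$ and $u=L^{-1}(s^{-2}\one_{B(y,s)})$. By Lemma \ref{lem:step}(a), $u\ge c(s/r_0)^{n-2}$ on at least half of $B(p_0,r_0)$.

Now apply Lemma \ref{lem:step}(b) successively to $B_1=B(p_j,r_j)$ and $B_2=B(p_{j+1},r_{j+1})$. Each time take for $p$ and $r$ the center and radius of the larger ball. The inclusions required in the lemma hold by the definition of a chain. The $j$th step multiplies the lower bound by at least $c\max\{1,r_{j+1}/r_j\}^{2-n}$. A last step, from $B(x,r_N)$ to $B(x,s)$, costs a constant. Hence on at least half of $B(x,s)$,
\[
u\ge c^{N+2}\Big(\frac s{r_0\Pi}\Big)^{n-2}\ge e^{-C(1+d)}\Big(\frac s{|x-y|}\Big)^{n-2}.
\]
Since $u\ge0$ and
\[
\fint_{B(x,s)}u=|B(0,1)|\,s^{n-2}\fint_{B(x,s)}\fint_{B(y,s)}\Gamma,
\]
the theorem follows from \eqref{rep}.
\end{proof}

\section{Comparison with earlier estimates, and examples}\label{sec:compare}

Throughout this section $\Omega=\R^n$.

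\begin{proposition}\label{prop:shen}
Let $w\in RH_{n/2}$, and suppose $\int m_S(\cdot,w)^2|u|^2\le C_0\int e(u)$ for all $u\in C_c^\infty(\R^n)$. Then $m\ge c\,m_S(\cdot,w)$, where $c$ depends only on $n$, $C_0$ and the reverse H\"older constant of $w$.
\end{proposition}

\begin{proof}
Write $m_S=m_S(\cdot,w)$. By \cite[Lemma 1.4]{S95} there is $\beta>0$ such that
\[
m_S(z)\ge c\,m_S(x)\big(1+|z-x|m_S(x)\big)^{\beta-1},\qquad\beta<1 .
\]
Let $K\ge1$ and $r=K/m_S(x)$. Then $rm_S\ge cK^\beta$ on $B(x,r)$.

Suppose $\kappa(x,r)<2^{-n-2}$. Then some $u\in C_c^\infty(\R^n)$ makes the average in \eqref{kappa} less than $2^{-n-2}$. It satisfies $\fint_{B(x,r/2)}|u|^2\ge1/4$. It also satisfies $\int e(\eta u)\le Cr^{n-2}$, where $\eta$ is a cutoff equal to $1$ on $B(x,r/2)$ and supported in $B(x,r)$. The hypothesis, applied to $\eta u$, gives $K^{2\beta}\le C$. For a larger fixed $K$ we therefore have $m(x)\ge2^{-n-2}m_S(x)/K$.
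\end{proof}

The hypothesis of the proposition holds with $w=V+|\mathbf B|$ under \eqref{MPhyp}, and with $w=V$ if $\mathbf a=0$ and $V\in RH_{n/2}$; see \cite{S96,MP}. So Theorems \ref{thm:L2} and \ref{thm:upper} contain the estimates of \cite{MP} for $L^{-1}f$, for $-\D^2+V$, and for $-\dv A\nabla+V$ from above. When $\mathbf a=0$ and $V\in RH_{n/2}$, comparing \eqref{main} with the two-sided bound of \cite{MP} shows that $1+d\approx1+d_S$, where $d_S$ is the distance of $m_S(\cdot,V)$. The two estimates thus agree on that class.

In the following examples $A=I$.

\begin{example}[Shen's function can overestimate the decay]
Let $\mathbf a=0$ and $V=\sum_{k\in\mathbb Z^n}h^{-n}\one_{B(k,h)}$, with $h<1/8$. Then $m_S(\cdot,V)\ge c$ uniformly in $h$, so $d_S(x,y)\ge c|x-y|$.

Let $z$ be at distance at least $1/2$ from the lattice. Then $\kappa(z,r)=0$ for $r<1/4$. For larger $r$, use a competitor equal to $0$ on the balls $B(k,h)$ and to $1$ off their doubles, cut off far from $z$. It gives $\kappa(z,r)\le Cr^2h^{n-2}$. Hence $m(z)\le Ch^{(n-2)/2}$. By Theorem \ref{thm:lower}, the rate of decay along a line of such points tends to $0$ with $h$. So no upper bound in terms of $d_S$ holds with constants independent of $V$.
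\end{example}

\begin{example}[The landscape function can underestimate the decay]
Let $\mathbf a=0$ and $V=1+K^2\one_{\{|z_1|<1/K\}}$, with $K\ge2$. The landscape function $U$ is the bounded solution of $LU=1$. By comparison, $U\ge(1+K^2)^{-1}$ everywhere, and $U\ge1-e^{1/K-|z_1|}$ outside the slab. So the distance from $-e_1$ to $e_1$ in the metric $U^{-1/2}|dz|$ of \cite{P} is bounded as $K\to\infty$.

On the other hand, let $r=2(|z_1|+1/K)$. Consider a chord of $B(z,r)$ parallel to $e_1$ and within $r/2$ of $z$. Along it, either $|u|\ge1/2$ across the slab, or $|u|\le3/4$ throughout, or $|u|$ oscillates by $1/4$. In each case the integrand in \eqref{kappa} has integral at least $cr$ over the chord. So $\kappa(z,r)\ge c$ and $m(z)\ge c/(|z_1|+1/K)$. Therefore $d(-e_1,e_1)\ge c\log K$, and $\Gamma(-e_1,e_1)\le CK^{-c}$. The landscape distance thus gives no lower bound with constants independent of $V$.
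\end{example}

\begin{example}[No two-sided bound in a magnetic field]\label{ex:landau}
Let $V=0$ and $\mathbf a=\frac12(-x_2,x_1,0,\dots,0)$, and write $x=(x',x'')\in\R^2\times\R^{n-2}$. By Mehler's formula \cite{AHS}, the heat kernel is a phase independent of $t$ times a positive function. Integrating in $t$,
\[
|\Gamma(x,y)|=\int_0^\infty\frac{t}{(4\pi t)^{n/2}\sinh t}\exp\Big(-\frac{|x'-y'|^2\coth t}4-\frac{|x''-y''|^2}{4t}\Big)dt .
\]
This is a positive function of $x-y$. Since $\coth t\ge\frac12(1+1/t)$, it is at most $Ce^{-|x'-y'|^2/8}|x-y|^{2-n}$.

Suppose $|\Gamma|$ satisfied \eqref{main} with some $\tilde d$ obeying the triangle inequality. The upper bound would give $\tilde d(x,x+e_1)\le C$ for all $x$, and hence $\tilde d(0,Ne_1)\le CN$. The lower bound would then contradict the Gaussian decay. Thus the assumption $\mathbf a=0$ cannot be dropped from Theorem \ref{thm:lower}, even for fields satisfying \eqref{MPhyp}.
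\end{example}

\end{document}
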